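\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\capa}{cap}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[Rigidity of the $q$-deformed real projective line]{Partial symmetries and rigidity of the $q$-deformed real projective line}
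\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jouteur proved that the $q$-deformation of irrational numbers commutes with an action of $\PGL_2(\ZZ)$. We determine all fractional-linear relations over $\CC(q)$ between the deformations of two real numbers of degree greater than $2$, transcendental numbers included. There are new relations, some of them valid on sets of Hausdorff dimension greater than $1/2$, but a relation valid on a set of dimension $1$ comes from $\PGL_2(\ZZ)$. We also prove that $[x]_q$ is algebraic, or even $D$-finite, only when $x$ is rational or quadratic. This settles a conjecture of Ovsienko and Ustinov.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Morier-Genoud and Ovsienko \cite{MGO,MGOr} attached to each real number $x$ a Laurent series $[x]_q$ with integer coefficients, equivariantly under the modular group. Jouteur \cite{J} extended this equivariance to $\PGL_2(\ZZ)$ by means of the identity
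\begin{equation}\label{eq:neg}
[-x]_q=\frac{1-q^{-1}-[x]_q}{(q-1)[x]_q+1}\qquad(x\in\RR\setminus\QQ).
\end{equation}

Our purpose is to find all identities of this kind, even those that are only assumed to hold at one point. They do not all come from $\PGL_2(\ZZ)$. For instance,
\begin{equation}\label{eq:fifth}
\left[\frac15-x\right]_q=\frac{r(q)-[x]_q}{(q-1)[x]_q+1},\qquad r(q)=\frac{q^4+q^3-1}{q^4+q^3+2q^2+q},
\end{equation}
holds on a set of Hausdorff dimension strictly between $1/2$ and $1$. We also decide which $q$-real numbers satisfy a polynomial equation over $\CC(q)$.

\subsection{Background on $q$-real numbers}

The group $\Gamma=\PSL_2(\ZZ)$ is generated by the values $T$ and $L$ at $q=1$ of
$$
T_q=\begin{pmatrix}q&1\\0&1\end{pmatrix}\quad\text{and}\quad L_q=\begin{pmatrix}q&0\\q&1\end{pmatrix}.
$$
Let $\cG\subset\GL_2(\ZZ[q^{\pm1}])$ be the group generated by these two matrices, and $\Gamma_q$ its projective image. The assignment $T\mapsto T_q$, $L\mapsto L_q$ defines an isomorphism $M\mapsto M_q$ from $\Gamma$ to $\Gamma_q$ \cite{LMG}. The rational number $M\cdot\infty$ has a right deformation $M_q\cdot\infty$ and a left deformation $M_q\cdot\frac1{1-q}$ \cite{MGO,BBL}. For irrational $x$, the series $[x]_q$ is the $q$-adic limit of the deformations of rationals tending to $x$. It lies in $\ZZ[[q]]$ if $x>0$, and $[M\cdot x]_q=M_q\cdot[x]_q$ for $M\in\Gamma$ \cite{MGOr,LMG}.

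The result that we improve is the following.

\begin{thm}[{\cite[Theorems 1.4--1.7]{J}}]\label{thm:J}
The map $M\mapsto M_q$ extends to an isomorphism from $\PGL_2(\ZZ)$ onto a subgroup $\PGL_{2,q}(\ZZ)$ of $\PGL_2(\QQ(q))$, and $M_q\cdot[x]_q=[M\cdot x]_q$ for all $M\in\PGL_2(\ZZ)$ and all irrational $x$. Adding an involution of the form $f\mapsto I_q\cdot f(q^{-1})$ gives an action of $\PGL_2(\ZZ)\times\ZZ_2$ on the set of left and right $q$-rationals.
\end{thm}

These symmetries have since been used in \cite{JPT} to obtain identities for pairs of rationals exchanged by an involution of $\PGL_2(\ZZ)$. We know of no earlier converse to Theorem~\ref{thm:J} at a single point, apart from the injectivity of $x\mapsto[x]_q$, proved in \cite{J} and refined modulo any integer in \cite{E}.

\subsection{Description of all the relations}

We call a real number $x$ \emph{non-quadratic} if $[\QQ(x):\QQ]>2$, the degree being possibly infinite. The limit set in $\PP^1(\RR)$ of a subgroup $\Gamma'\subset\Gamma$ is denoted by $\cL(\Gamma')$.

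\begin{defi}
For $A\in\PGL_2(\CC(q))$, put
$$
\Gamma_A=\{M\in\Gamma\mid AM_qA^{-1}\in\Gamma_q\}.
$$
Let $A(1)$ be the value at $q=1$ of a polynomial representative of $A$ that does not vanish there. It is defined up to a scalar. Let $\cX_A$ be the set of non-quadratic $x$ such that $A\cdot[x]_q=[y]_q$ for some irrational $y$.
\end{defi}

\begin{thm}\label{thm:main}
Let $x$ be non-quadratic, $y$ irrational, and $A\in\PGL_2(\CC(q))$. Then
$$
A\cdot[x]_q=[y]_q\quad\Longleftrightarrow\quad x\in\cL(\Gamma_A)\ \text{ and }\ y=A(1)\cdot x.
$$
Whenever $x\in\cL(\Gamma_A)$, one has $A\in\PGL_2(\QQ(q))$ and $A(1)\in\PGL_2(\QQ)$.
\end{thm}

The proof occupies Sections~\ref{sec:suff}--\ref{sec:nec}. For $A\in\PGL_{2,q}(\ZZ)$ one has $\Gamma_A=\Gamma$, and the limit set is the whole line.

\subsection{Partial symmetries and rigidity}

Every non-elementary subgroup with two generators produces a relation.

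\begin{thm}\label{thm:bracket}
Let $M,M'\in\Gamma$ generate a non-elementary group, and represent $M_q,M'_q$ by matrices of $\cG$. For every irrational $x\in\cL(\langle M,M'\rangle)$,
$$
(M_qM'_q-M'_qM_q)\cdot[x]_q=\big[(MM'-M'M)\cdot x\big]_q.
$$
\end{thm}

The pair $(T,L)$ gives \eqref{eq:neg}, and the pair $(T,LTL^2)$ gives \eqref{eq:fifth}. The relations that are not in Theorem~\ref{thm:J} are nevertheless confined to small sets.

\begin{thm}\label{thm:rigid}
Let $A\in\PGL_2(\CC(q))\setminus\PGL_{2,q}(\ZZ)$. Then $\Gamma_A$ has infinite index in $\Gamma$, and $\cX_A$ has Hausdorff dimension less than $1$. Moreover, $\cX_A$ contains no number whose continued fraction contains every finite block of positive integers.
\end{thm}

Thus, for Lebesgue-almost every $x$, the only relations $A\cdot[x]_q=[y]_q$ are those of Theorem~\ref{thm:J}. It also follows that the second extension in that theorem is maximal.

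\begin{coro}\label{cor:max}
The maps $f\mapsto A\cdot f(q^{\pm1})$, with $A\in\PGL_2(\CC(q))$, that send the set of left and right $q$-rationals into itself are exactly those of the action of $\PGL_2(\ZZ)\times\ZZ_2$.
\end{coro}

We prove Theorem~\ref{thm:bracket} in Section~\ref{sec:suff}, and the last two statements in Section~\ref{sec:rigid}.

\subsection{The case of algebraic numbers}

Leclere and Morier-Genoud \cite{LMG} asked whether deformed algebraic numbers satisfy algebraic equations, and showed that they do in degree $2$. Ovsienko and Ustinov \cite{OU} conjectured that no deformed cubic irrational satisfies a cubic equation with polynomial coefficients.

\begin{thm}\label{thm:trans}
Let $x$ be non-quadratic. There is no finite set $E$ such that $[x]_q$ continues meromorphically, from a punctured neighbourhood of $0$, along all paths in $\CC\setminus E$. In particular, $[x]_q$ is transcendental over $\CC(q)$, and it is not $D$-finite: it satisfies no nonzero linear differential equation with polynomial coefficients.
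\end{thm}

Families of equations of degree $3$ are deformed in \cite{OU}, and families of degree $4$ and $6$ in \cite[Section~5]{J}. In each case the coefficients of the deformed monic equation belong to $\QQ(q)+\QQ(q)\Sigma_1$, where $\Sigma_1$ is the sum of the deformed roots. Both papers observe in cubic examples, without proof, that this sum appears to be an infinite series. If $\Sigma_1$ were algebraic, the deformed roots would be too. Hence Theorem~\ref{thm:trans} gives the following.

\begin{coro}
In all these families, $\Sigma_1$ is transcendental over $\CC(q)$ as soon as one root is non-quadratic.
\end{coro}

Theorem~\ref{thm:trans} is proved in Section~\ref{sec:trans} and Appendix~\ref{app}, using Stahl's theorem on Pad\'e approximants. Relations of higher degree between two $q$-real numbers are not classified here.

\section{Deformed words}

\subsection{The $q$-adic side}

The \emph{word} of a positive irrational number $x=[a_0;a_1,a_2,\dots]$ is
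$$
W_1W_2W_3\cdots=T^{a_0}L^{a_1}T^{a_2}\cdots,\qquad W_n\in\{T,L\}.
$$
Put $M_n=W_1\cdots W_n$, and let $M_{n,q}\in\cG$ be the corresponding product of $T_q$ and $L_q$. Its determinant is $q^n$. Its entries are polynomials of degree at most $n$ with nonnegative coefficients. We have $x=M_n\cdot x_n$, where $x_n>0$ has word $W_{n+1}W_{n+2}\cdots$.

Let $\cO=\CC[[q]]$, and let $\nu$ be the $q$-adic valuation. The maps $T_q$ and $L_q$ send $\cO$ onto $1+q\cO$ and $q\cO$ respectively, and they raise the valuation of differences by exactly $1$. Therefore
\begin{equation}\label{eq:ball}
M_{n,q}\cdot\cO=[x]_q+q^n\cO.
\end{equation}
In particular, $x\mapsto[x]_q$ is continuous on $\RR\setminus\QQ$.

\begin{lem}\label{lem:attr}
If $M\in\Gamma$ is hyperbolic with attracting fixed point $\xi$, then $[\xi]_q$ is the unique attracting fixed point of $M_q$ in $\PP^1(\CC((q)))$.
\end{lem}

\begin{proof}
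Up to conjugation in $\Gamma$, the element $M$ is a word in $T,L$ containing both letters. Then $\xi>0$, and $M_q$ is a contraction of $\cO$ fixing $[\xi]_q$.
\end{proof}

\subsection{Specialization at $q=1$}

The next lemma is due to Etingof \cite{E}. We include a short proof.

\begin{lem}\label{lem:real}
Let $x>0$ be irrational. The series $[x]_q$ converges near $0$ and continues analytically along $[0,1)$. For $0<q<1$ and all $n$, its value lies between $M_{n,q}\cdot0$ and $M_{n,q}\cdot\infty$. It tends to $x$ as $q\to1^-$.
\end{lem}

\begin{proof}
Fix $0<q_0<1$, and let $\Delta$ be the closed disc with diameter $[q_0-1,\,2/(1-q_0)]$. For $q\in[0,q_0]$, the maps $f\mapsto qf+1$ and $f\mapsto qf/(qf+1)$ send $\Delta$ into its interior. So, for $q$ in a complex neighbourhood of $[0,q_0]$, they send $\Delta$ into a fixed compact subset of its interior, and they uniformly contract the hyperbolic metric. Hence $M_{n,q}\cdot0$ converges uniformly on this neighbourhood. By \eqref{eq:ball}, the Taylor series of the limit is $[x]_q$.

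For $0<q\le1$ the intervals $M_{n,q}\cdot[0,\infty]$ are nested, and for $q=1$ they shrink to $x$. This gives the other two claims.
\end{proof}

\begin{coro}\label{cor:spec}
Let $x,y$ be irrational and $P\in\QQ[q,X,Y]$. If $P(q,[x]_q,[y]_q)=0$ as a series, then this equality holds for $0<q<1$, and $P(1,x,y)=0$. If $[x]_q$ has degree at most $d$ over $\CC(q)$, then $x$ has degree at most $d$ over $\QQ$.
\end{coro}

\begin{proof}
The first claim follows from Lemma~\ref{lem:real}, after translating $x$ and $y$ by integers. For the second, take an equation over $\CC[q]$. Applying a suitable $\QQ$-linear form $\CC\to\QQ$ to the coefficients gives a nonzero equation over $\QQ[q]$. Divide it by the largest possible power of $q-1$ and apply the first claim.
\end{proof}

\subsection{The invariant form}

For a matrix or a vector $B(q)$, write $B^*={}^tB(q^{-1})$. A direct computation on $T_q$ and $L_q$ gives
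\begin{equation}\label{eq:H}
B^*HB=H\quad\text{for all }B\in\cG,\qquad\text{where }H=\begin{pmatrix}q-1&1\\-q&q-1\end{pmatrix}.
\end{equation}
This is Squier's form for the Burau representation \cite{Sq}. Unitarity was also used in \cite{E} to bound $q$-rationals on the unit circle. We have $H\in\GL_2(\cO)$, and the matrix $H/(q-1)$ is Hermitian positive definite when $|q|=1$ and $|q-1|>1$.

\section{Relations between $q$-real numbers}

\subsection{From limit sets to relations}\label{sec:suff}

Recall that a non-elementary subgroup of $\Gamma$ fixes no point of $\PP^1(\CC)$, and that the attracting fixed points of its hyperbolic elements are dense in its limit set.

\begin{prop}\label{prop:suff}
Suppose that $\Gamma_A$ is non-elementary, and put $g=A(1)$. Then $g\in\PGL_2(\QQ)$,
\begin{equation}\label{eq:conj}
AM_qA^{-1}=(gMg^{-1})_q\qquad\text{for }M\in\Gamma_A,
\end{equation}
and $A\cdot[x]_q=[g\cdot x]_q$ for every irrational $x\in\cL(\Gamma_A)$.
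\end{prop}

\begin{proof}
For $M\in\Gamma_A$, write $AM_q=\lambda M'_qA$ with $M_q,M'_q\in\cG$ and $\lambda\in\CC(q)$. Determinants show that $\pm\lambda$ is a power of $q$, so $gM=\pm M'g$. The kernel of the nonzero matrix $g$ is thus stable under $\Gamma_A$, and must be trivial. By Schur's lemma, the rational linear equations $gM=\pm M'g$, with these signs, determine $g$ up to a scalar. Hence $g\in\PGL_2(\QQ)$, and \eqref{eq:conj} holds.

Conjugation preserves attracting fixed points. By \eqref{eq:conj} and Lemma~\ref{lem:attr}, we get $A\cdot[\xi]_q=[g\cdot\xi]_q$ whenever $\xi$ is the attracting fixed point of a hyperbolic element of $\Gamma_A$. The last claim follows by density and continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bracket}]
We use a classical property of the Lie bracket, familiar from J\o rgensen's work on two-generator Kleinian groups. Put $A=M_qM'_q-M'_qM_q$. The matrices $A$ and $AM_q$ have trace zero, so each is the opposite of its adjugate. This gives $AM_q=\adj(M_q)A$, and likewise for $M'_q$.

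At $q=1$, we see that the kernel of $MM'-M'M\neq0$ is stable under $M$ and $M'$, hence trivial. So $A$ is invertible, and it conjugates $M_q$ and $M'_q$ projectively to their inverses. Thus $\langle M,M'\rangle\subset\Gamma_A$, and Proposition~\ref{prop:suff} applies.
\end{proof}

We will use two facts on a finitely generated subgroup of $\Gamma$ \cite{Be,Su}. Its limit set has Hausdorff dimension less than $1$ if the index is infinite. The dimension is greater than $1/2$ if the subgroup is non-elementary and contains a parabolic element.

\begin{ex}
The matrix $T_qL_q-L_qT_q=\left(\begin{smallmatrix}q&1-q\\q-q^2&-q\end{smallmatrix}\right)$ gives \eqref{eq:neg}. Now take $M'=LTL^2$ and $c=q^4+q^3+2q^2+q$. Then
$$
M'_q=\begin{pmatrix}q^4+q^3+q^2&q\\c&q+1\end{pmatrix},\qquad
T_qM'_q-M'_qT_q=\begin{pmatrix}c&1-q^3-q^4\\(1-q)c&-c\end{pmatrix}.
$$
This proves \eqref{eq:fifth} at the irrational points of $\cL(\langle T,M'\rangle)$, a set of dimension greater than $1/2$. The map $x\mapsto\frac15-x$ is not in $\PGL_2(\ZZ)$.
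\end{ex}

\subsection{A relation preserves the invariant form}

\begin{prop}\label{prop:unit}
Suppose that $A\cdot[x]_q=[y]_q$, with $x$ non-quadratic and $y$ irrational. Then $A$ has a representative with entries in $\ZZ[q]$ such that $A(1)$ is invertible, $y=A(1)\cdot x$, and
$$
A^*HA=hH\qquad\text{for some }h\in\ZZ[q^{\pm1}].
$$
\end{prop}

\begin{proof}
Multiplying $A$ on both sides by powers of $T_q$, we may assume $x,y>0$. Put $X=[x]_q$ and $Y=[y]_q$.

\medskip
\noindent\underline{Rationality.} In terms of the entries of $A$, the relation reads $aX+b=Y(cX+d)$. By Corollary~\ref{cor:spec}, $Y\notin\CC(q)$ and $X$ has degree greater than $2$ over $\CC(q)$. So every nonzero solution of this linear equation over $\CC(q)$ is an invertible matrix. Any two solutions are proportional, since no nontrivial element of $\PGL_2(\CC(q))$ fixes $X$.

Applying a $\QQ$-linear form to the coefficients gives a nonzero solution over $\QQ[q]$. We can therefore take $A$ over $\ZZ[q]$, with $g=A(1)\ne0$. The linear equation specializes to $q=1$ by Corollary~\ref{cor:spec}. As $x$ and $y$ are irrational, $g$ is invertible and $y=g\cdot x$. In particular, $y$ is non-quadratic.

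\medskip
\noindent\underline{The obstruction.} Let $h$ be the upper right entry of $A^*HA$, and suppose for a contradiction that $A^*HA\neq hH$. Write
$$
A^*HA=hH+(q-1)^kZ,\qquad Z(1)\neq0,
$$
where $Z$ has entries in $\ZZ[q^{\pm1}]$. Since $Z$ is triangular, the integral quadratic form $\beta(v)={}^tvZ(1)v$ is nonzero. Hence $\beta(x,1)\neq0$.

Let $a_i$ and $P_i/Q_i$ be the partial quotients and convergents of $x$, and put $s_i=a_0+\dots+a_i$. The columns of $M_{s_i}$ are ${}^t(P_i,Q_i)$ and ${}^t(P_{i-1},Q_{i-1})$, in some order. Define $b_j$, $P'_j/Q'_j$, $t_j$ and $M'_n$ in the same way for $y$. Implied constants below depend only on $A,x,y$.

For a vector $v$ over $\ZZ[q]$, let $\Theta(v)$ be the coefficient of $(q-1)^k$ in the Taylor expansion of $(Av)^*H(Av)$ at $1$. Suppose that $v=M_{s_i,q}u$, with $u$ in a fixed finite set, and that $v(1)={}^t(P_i,Q_i)$. By \eqref{eq:H}, $v^*Hv=u^*Hu$. So, for large $i$,
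\begin{equation}\label{eq:big}
|\Theta(v)|=|\beta(P_i,Q_i)+O(1)|\asymp Q_i^2.
\end{equation}
We contradict \eqref{eq:big} in two cases. They are exhaustive, because we may exchange $(x,y,A)$ and $(y,x,\adj A)$.

\medskip
\noindent$\bullet$ Case 1: $a_{i+1}/s_i$ is unbounded.

Recall that $|x-P_i/Q_i|\asymp1/(a_{i+1}Q_i^2)$. If $a_{i+1}$ exceeds a suitable constant, the fraction $g\cdot(P_i/Q_i)$ has reduced denominator $\asymp Q_i$, and its distance to $y$ is $\asymp1/(a_{i+1}Q_i^2)$. By Legendre's criterion it is a convergent $P'_j/Q'_j$, and
\begin{equation}\label{eq:match}
Q'_j\asymp Q_i,\qquad b_{j+1}\asymp a_{i+1}.
\end{equation}
The same holds from $y$ to $x$, with $g^{-1}$.

For such a pair $(i,j)$, we claim that $t_j=O(s_i)$. Fix a large constant $C$. The indices $l<j$ with $b_{l+1}<C$ contribute $O(j)=O(1+\log Q_i)=O(s_i)$ to $t_j$. If $l<j$ and $b_{l+1}\geq C$, then $g^{-1}\cdot(P'_l/Q'_l)=P_m/Q_m$, with $a_{m+1}\asymp b_{l+1}$ and $Q_m\asymp Q'_l\le Q'_j/C$. For $C$ large this forces $m<i$. The map $l\mapsto m$ is injective, so these indices also contribute $O(s_i)$.

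After its first $s_i$ letters, the word of $x$ has $a_{i+1}$ copies of one letter $W$. Put $u={}^t(0,1)$ if $W=L$, and $u={}^t(1,1-q)$ if $W=T$. The vector $v=M_{s_i,q}u$ satisfies $v(1)={}^t(P_i,Q_i)$. Since $W_q$ fixes $u_1/u_2\in\cO$, equation \eqref{eq:ball} gives $\nu(X-v_1/v_2)\geq a_{i+1}$. Define $v'=M'_{t_j,q}u'$ in the same way for $y$. As $A\cdot X=Y$, the polynomial $\det(Av,v')$ has valuation at least $\min(a_{i+1},b_{j+1})$. Its degree is at most $s_i+t_j+O(1)=O(s_i)$. By \eqref{eq:match}, it is zero for infinitely many $i$.

For these $i$, write $Av=\lambda v'$. The entries of $v$ generate the unit ideal of $\ZZ[q^{\pm1}]$, and so do those of $v'$. Hence $\lambda\in\ZZ[q^{\pm1}]$, and the equality $(\det A)v=\lambda\adj(A)v'$ shows that $\lambda$ divides $\det A$. So $\lambda$ takes finitely many values up to sign and powers of $q$. Then $(Av)^*H(Av)=\lambda^*\lambda\,(u')^*Hu'$ takes finitely many values, contrary to \eqref{eq:big}.

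\medskip
\noindent$\bullet$ Case 2: there is a constant $C$ with $s_{i+1}\le Cs_i$ and $t_{j+1}\le Ct_j$ for all $i,j\geq1$.

For any $\Lambda>1$, at most $\log Q_i/\log\Lambda$ of the numbers $a_1,\dots,a_i$ exceed $\Lambda$. Each of them multiplies the partial sum by at most $C$, so
$$
s_i\le(s_1+\Lambda i)\,C^{\log Q_i/\log\Lambda}.
$$
Since $i=O(\log Q_i)$ and $\Lambda$ is arbitrary, $s_i=Q_i^{o(1)}$. Similarly, $t_j\le Ct_{j-1}=(Q'_{j-1})^{o(1)}$. For large $i$, choose $j$ with $Q'_{j-1}\le Q_i<Q'_j$. Then $\ell:=s_i+t_j=Q_i^{o(1)}$.

Let $q\in[1-1/\ell,1)$. Each entry of $M_{s_i,q}$ and of $M'_{t_j,q}$ lies between $1/4$ and $1$ times its value at $q=1$, and both determinants are at most $1$. Let $v$ be the column of $M_{s_i,q}$ with $v(1)={}^t(P_i,Q_i)$, and let $v'$ be either column of $M'_{t_j,q}$. By Lemma~\ref{lem:real},
$$
X-\frac{v_1}{v_2}=O\Big(\frac1{Q_iQ_{i-1}}\Big)=O\Big(\frac{\ell}{Q_i^2}\Big),\qquad
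Y-\frac{v'_1}{v'_2}=O\Big(\frac1{Q'_jQ'_{j-1}}\Big)=O\Big(\frac{\ell}{Q_i^2}\Big).
$$
Moreover $v_2\le Q_i$ and $v'_2\le Q'_j=O(\ell Q_i)$. The relation $aX+b=Y(cX+d)$ holds at $q$, so $\det(Av,v')=O(\ell^2)$.

Thus the polynomial vector $w=\adj(M'_{t_j,q})Av$ has degree $O(\ell)$ and is $O(\ell^2)$ on $[1-1/\ell,1]$. Markov's inequality states that $\sup|p'|\le2(\deg p)^2\delta^{-1}\sup|p|$ for a polynomial $p$ on an interval of length $\delta$. It gives $w^{(r)}(1)=O(\ell^{2+3r})$ for $r\le k$. By \eqref{eq:H}, $(Av)^*H(Av)=w^*Hw$. Hence $\Theta(v)=O(\ell^{4+3k})=Q_i^{o(1)}$, contrary to \eqref{eq:big}.
\end{proof}

\subsection{From relations to limit sets}\label{sec:nec}

The next statement is a deformed counterpart of Raney's finite automata for continued fractions \cite{Ra}.

\begin{prop}\label{prop:finite}
Let $A\in\PGL_2(\CC(q))$. There is a finite set $\cF\subset\Gamma_A\backslash\Gamma$ with the following property. If $x\in\cX_A$, and if $k\in\ZZ$ is such that $x+k>0$ has word $W_1W_2\cdots$, then
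$$
\Gamma_AT^{-k}W_1\cdots W_n\in\cF\qquad\text{for all large }n.
$$
\end{prop}

\begin{proof}
We may assume that $\cX_A$ is nonempty, and represent $A$ as in Proposition~\ref{prop:unit}. Consider the set
$$
\mathcal S=q^{\ZZ}\,\cG A\,\cG\cap\GL_2(\cO).
$$
A matrix $B\in\mathcal S$ has entries in $\ZZ[q]$ and satisfies $B^*HB=hH$. From $B^*=hHB^{-1}H^{-1}$ we get $\deg B\le-\nu(h)$. On the half-circle $|q|=1$, $\operatorname{Re}q\le0$, the form $H/(q-1)$ is positive definite, so the same identity bounds $B$ there, independently of $B$. Only finitely many integer polynomials of bounded degree obey a given bound on an arc. So $\mathcal S$ is finite.

If $B$ equals $M'_qAM_q$ projectively, with $M,M'\in\Gamma$, then the coset $\Gamma_AM$ depends only on $B$. Let $\cF$ be the set of cosets obtained from $\mathcal S$.

Now let $A\cdot[x]_q=[y]_q$, and choose $k'$ with $y+k'>0$. Let $M_n$ and $M'_n$ be the prefixes of the words of $x+k$ and $y+k'$. The map $A'=T_q^{k'}AT_q^{-k}$ sends $X=[x+k]_q$ to $Y=[y+k']_q$, so
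$$
A'\cdot(X+f)=Y+\frac{\alpha f}{1+\gamma f}
$$
for some $\alpha\ne0$ and $\gamma$ in $\CC((q))$. Take $n$ large and put $m=n+\nu(\alpha)$. Then $A'$ is a similarity from $X+q^n\cO$ onto $Y+q^m\cO$. By \eqref{eq:ball}, $B=(M'_{m,q})^{-1}A'M_{n,q}$ is an isometry of $\cO$ onto itself.

The pole of $B$ is outside $\cO$, so $B\cdot f=(af+b)/(cf+1)$ with $c\in q\cO$. Its value $b$ at $0$ lies in $\cO$, and its derivative $a-bc$ at $0$ is a unit. Hence the matrix $B$, multiplied by a suitable power of $q$, belongs to $\mathcal S$. This shows that $\Gamma_AT^{-k}M_n\in\cF$.
\end{proof}

\begin{coro}\label{cor:fg}
There is a finitely generated subgroup $\Gamma'\subset\Gamma_A$ such that $\cX_A\subset\Gamma_A\cdot\cL(\Gamma')$.
\end{coro}

\begin{proof}
Let $\mathcal R$ be a set of representatives of $\cF$. Let $\Gamma'$ be generated by those elements $RW(R')^{-1}$ that lie in $\Gamma_A$, where $R,R'\in\mathcal R$ and $W\in\{T,L\}$. For $x\in\cX_A$ and $n\ge n_0$, write $T^{-k}M_n=\gamma_nR_n$ with $\gamma_n\in\Gamma_A$ and $R_n\in\mathcal R$. Then $\gamma_n^{-1}\gamma_{n+1}=R_nW_{n+1}R_{n+1}^{-1}\in\Gamma'$. In the upper half-plane, $T^{-k}M_n\cdot\sqrt{-1}$ tends to $x$. Taking a subsequence on which $R_n$ is constant gives $x\in\gamma_{n_0}\cdot\cL(\Gamma')$.
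\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $A\cdot[x]_q=[y]_q$, Corollary~\ref{cor:fg} gives $x\in\cL(\Gamma_A)$. Proposition~\ref{prop:unit} gives $y=A(1)\cdot x$ and the rationality of $A$ and $A(1)$.

Conversely, let $x\in\cL(\Gamma_A)$. The limit points of an elementary subgroup of $\Gamma$ are rational or quadratic. So $\Gamma_A$ is non-elementary, and Proposition~\ref{prop:suff} gives $A\cdot[x]_q=[A(1)\cdot x]_q$.
\end{proof}

\subsection{Rigidity}\label{sec:rigid}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Suppose that $\Gamma_A$ has finite index, so that Proposition~\ref{prop:suff} applies. Multiplying $A$ on either side by elements of $\PGL_{2,q}(\ZZ)$ keeps the index finite, since this group normalizes $\Gamma_q$. By the Smith normal form, we may assume that $A(1)\cdot x=mx$ for an integer $m\geq1$.

Some power $T^k$, $k\geq1$, lies in $\Gamma_A$, and \eqref{eq:conj} gives $AT_q^kA^{-1}=T_q^{mk}$. Comparing the ratios of eigenvalues yields $m=1$. As $\cL(\Gamma_A)=\PP^1(\RR)$, the map $A$ then fixes every $q$-irrational, so it is the identity. This contradicts $A\notin\PGL_{2,q}(\ZZ)$.

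The index is therefore infinite. By Corollary~\ref{cor:fg}, $\cX_A$ is covered by countably many translates of the limit set of one finitely generated subgroup of infinite index. So its dimension is less than $1$.

Finally, write $\cF=\{C_1,\dots,C_r\}$. For every coset $C$, some word $w$ in $T,L$, possibly empty, satisfies $Cw\notin\cF$. Otherwise the cosets $Cw$ would form a finite set stable under $T$ and $L$, hence under $\Gamma$, and the index would be finite. Choose successively $w_1,\dots,w_r$ with $C_iw_1\cdots w_i\notin\cF$. By Proposition~\ref{prop:finite}, for $x\in\cX_A$ the word $w_1\cdots w_r$ occurs only finitely often in the word of $x+k$. But if a continued fraction contains every block, then it contains each block infinitely often at positions of each parity. Its word then contains every finite word infinitely often.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
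Composing with the involution of Theorem~\ref{thm:J} if necessary, we reduce to a map $f\mapsto A\cdot f$. Every sequence of distinct rationals has a subsequence converging from one side in $\PP^1(\RR)$. Its left and right deformations converge to a $q$-rational or a $q$-irrational \cite{MGOr,BBL}; see \cite[Section~4.1]{J}. So the $q$-adic closure of the set of $q$-rationals is its union with the set of $q$-irrationals.

The map $A$ sends this closure into itself. By Corollary~\ref{cor:spec}, the $q$-irrationals are exactly its points outside $\PP^1(\CC(q))$, so $A$ sends $q$-irrationals to $q$-irrationals. Theorem~\ref{thm:rigid} now gives $A\in\PGL_{2,q}(\ZZ)$.
\end{proof}

\section{Transcendence of $q$-real numbers}\label{sec:trans}

\subsection{A continued fraction with unit coefficients}

Let $\omega=e^{2\pi i/3}$. We introduce a variable $z$ by $z^{-2}=q/(1+q)^2$, so that $\cO=\CC[[z^{-2}]]$. Put
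$$
\Psi(f)=\frac{(1+\bar\omega q)(f+\bar\omega)}{(1+q)(f+\omega)}=1+\frac{(\bar\omega-1)(qf-\bar\omega)}{(1+q)(f+\omega)}.
$$
Let $x>0$ be irrational. For $n\geq0$, set $\varepsilon_n=\bar\omega$ if $W_{n+1}=T$, and $\varepsilon_n=\omega$ if $W_{n+1}=L$. Set $\alpha_n=-1$ if $\varepsilon_{n+1}=\varepsilon_n$, and $\alpha_n=\varepsilon_n$ otherwise. Finally, put
$$
F_n=\frac{\varepsilon_n-1}{z\big(\Psi([x_n]_q)-1\big)},\qquad F=F_0.
$$

\begin{prop}\label{prop:cf}
We have
$$
F=\cfrac1{z+\cfrac{\alpha_0}{z+\cfrac{\alpha_1}{z+\cdots}}}\ \in\ZZ[\omega][[z^{-1}]].
$$
For $|z|>2$ this series converges, $|F|\le1$, and its diagonal Pad\'e approximants $\pi_n$ at infinity satisfy
\begin{equation}\label{eq:pade}
(|z|+1)^{-2n-1}\le|F(z)-\pi_n(z)|\le(|z|-1)^{-2n-1}.
\end{equation}
\end{prop}

\begin{proof}
Put $\sigma(f)=1-1/f$ and $S_q(f)=-1/(qf)$. Then $T_q=\sigma\circ S_q$ and $L_q=\sigma^2\circ S_q$. The two expressions of $\Psi$ give respectively
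$$
\Psi(\sigma(f))=\bar\omega\,\Psi(f),\qquad\big(\Psi(S_q(f))-1\big)\big(\Psi(f)-1\big)=3z^{-2}.
$$
Hence
$$
\Psi([x_n]_q)=\varepsilon_n\Big(1+\frac{3z^{-2}}{\Psi([x_{n+1}]_q)-1}\Big).
$$
Since $\alpha_n=3\varepsilon_n/((\varepsilon_n-1)(\varepsilon_{n+1}-1))$, this is the recurrence $F_n=1/(z+\alpha_nF_{n+1})$.

The constant term of $[x_n]_q$ is $0$ or $1$, so $\Psi([x_n]_q)-1$ is a unit of $\cO$ and $F_n=O(1/z)$. Thus each $F_n$ is the formal limit of the truncations of its continued fraction. These have coefficients in $\ZZ[\omega]$. As $|\alpha_n|=1$, they are bounded by $1$ on $|z|>2$. So $F_n$ converges and is bounded by $1$ there, and the recurrence gives $|z|-1\le1/|F_n|\le|z|+1$.

Let $U_n/V_n$ be the $n$-th truncation of $F$, where $V_0=1$, $V_1=z$ and $V_{n+1}=zV_n+\alpha_{n-1}V_{n-1}$. By induction, $|z|-1\le|V_{n+1}/V_n|\le|z|+1$ for $|z|>2$, and
$$
V_nF-U_n=(-1)^n\alpha_0\cdots\alpha_{n-1}F_0\cdots F_n=O(z^{-n-1}).
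$$
This shows that $\pi_n=U_n/V_n$ and proves \eqref{eq:pade}.
\end{proof}

\subsection{A compact set of capacity one}

We write $\capa$ for the logarithmic capacity.

\begin{thm}[{Stahl \cite[Theorems 1.1--1.3]{St}; see also \cite[Section 1]{Y} and \cite{AY}}]\label{thm:stahl}
Let $F$ be holomorphic at $\infty$. Suppose that, for a finite set $E$, it continues meromorphically along every path in $\CC\setminus E$, and that the continuation is multivalued. Then there is a compact set $K\subset\CC$ of positive capacity such that:
\begin{itemize}
\item[(i)] $K$ is a finite union of analytic arcs and points, and $D=\PP^1(\CC)\setminus K$ is connected;
\item[(ii)] $F$ extends to a single-valued meromorphic function on $D$;
\item[(iii)] $|F-\pi_n|^{1/2n}\to e^{-G}$ in capacity on compact subsets of $D\setminus\{\infty\}$, where $G$ is the Green function of $D$ with pole at $\infty$.
\end{itemize}
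\end{thm}

Stahl's statement allows any compact polar set $E$. A gap in his construction of $K$ was recently pointed out and repaired by Komlov \cite{K}. We only use finite sets $E$, for which another construction is available \cite{Rak}. If the continuation is single-valued, then $|F-\pi_n|^{1/2n}\to0$ in capacity, by the Nuttall--Pommerenke theorem \cite{Po}.

\begin{lem}\label{lem:cap}
Suppose that the series $F$ of Proposition~\ref{prop:cf} continues meromorphically along every path in $\CC\setminus E$, with $E$ finite. Then Theorem~\ref{thm:stahl} applies to $F$, and $\capa K=1$.
\end{lem}

\begin{proof}
The lower bound in \eqref{eq:pade} excludes the single-valued case. Comparing \eqref{eq:pade} with (iii) on small discs gives $|z|-1\le e^{G(z)}\le|z|+1$ for large $|z|$. Since $G(z)=\log|z|-\log\capa K+o(1)$, the capacity is $1$.
\end{proof}

\begin{lem}\label{lem:alg}
Under the same hypothesis, $F$ is algebraic over $\CC(z)$.
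\end{lem}

This lemma is proved in Appendix~\ref{app}. It is not needed for the transcendence statement alone.

\subsection{Bounding the degree}

The next result is a variant of the P\'olya--Carlson theorem. It is close in spirit to the degree bounds of \cite{CDT,BC}, and its proof uses a rounding argument in the manner of Fekete and Szeg\H o.

\begin{prop}\label{prop:two}
Let $K$ be as in Theorem~\ref{thm:stahl}(i), with $\capa K=1$. If $F\in\ZZ[\omega]((z^{-1}))$ is algebraic over $\CC(z)$ and meromorphic on $D$, then its degree $d$ is at most $2$.
\end{prop}

\begin{proof}
Suppose that $d\geq3$. Applying a $\QQ(\omega)$-linear form to coefficients shows that the minimal polynomial of $F$ is defined over $\QQ(\omega)(z)$. After multiplying $F$ by an element of $\ZZ[\omega][z]$, we may assume that this polynomial $m(z,Y)$ lies in $\ZZ[\omega][z,Y]$ and is monic in $Y$. Then $F$ is holomorphic on $\CC\setminus K$.

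\medskip
\noindent\underline{Auxiliary polynomials.} Write
$$
\frac{m(z,Y)}{Y-F(z)}=\sum_{j<d}c_j(z)Y^j.
$$
The $c_j$ belong to $\ZZ[\omega][z,F]$, and $c_{d-1}=1$. For a nonzero $P\in\ZZ[\omega][z]$, put
$$
\Phi_P(z,Y)=\sum_{j<d}\lfloor Pc_j\rfloor(z)\,Y^j,\qquad\rho_P(z)=\prod_{m(z,y)=0}\Phi_P(z,y),
$$
where $\lfloor\cdot\rfloor$ is the polynomial part at infinity and roots are counted with multiplicity. The polynomial $\Phi_P\in\ZZ[\omega][z,Y]$ has degree $d-1$ in $Y$, and $m$ is irreducible. So their resultant $\rho_P$ is a nonzero element of $\ZZ[\omega][z]$.

Let $\mu$ be the equilibrium measure of $K$. By Frostman's theorem, $\int\log|z-a|\,d\mu(z)\geq\log\capa K=0$ for all $a\in\CC$. The leading coefficient of $\rho_P$ has modulus at least $1$, so
\begin{equation}\label{eq:lower}
\int\log|\rho_P|\,d\mu\geq0.
\end{equation}

\medskip
\noindent\underline{A third branch.} Choose a small open disc $B^+$, centred on an arc of $K$, such that $B^+\setminus K$ has two components and the roots of $m$ are distinct holomorphic functions on $B^+$. Since $d\ge3$, one root $y(z)$ differs from $F(z)$ on both components.

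Let $B\subset B^+$ be a concentric closed disc, and $B'$ the concentric open disc of half the radius of $B$. Then $\theta:=\mu(B')>0$. Otherwise the potential $a\mapsto\int\log|z-a|\,d\mu(z)$ would be harmonic on $B'$, while it vanishes on the arc and is positive off $K$.

We claim that for every bounded open set $U\supset K$ there is a constant $C_U$, independent of $P$, such that
\begin{equation}\label{eq:upper}
|\Phi_P(z,y)|\le C_U\sup_U|P|
\end{equation}
in each of two situations: when $z\in K$ and $m(z,y)=0$, and when $z\in B$ and $y=y(z)$. Indeed, integrating over a large circle,
$$
\Phi_P(z,y)=\frac1{2\pi i}\oint P(\zeta)\,\frac{\sum_jc_j(\zeta)y^j}{\zeta-z}\,d\zeta.
$$
In the first situation, the fraction is holomorphic in $\zeta\in\CC\setminus K$. In the second, it is holomorphic in $(\zeta,z)\in(\CC\setminus K)\times B^+$, because at $\zeta=z$ its numerator equals $m(z,y(z))/(y(z)-F(z))=0$. So we can replace the circle by a fixed cycle in $U\setminus K$ winding once around $K$. On this cycle the fraction is bounded uniformly in $(z,y)$, which proves \eqref{eq:upper}.

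\medskip
\noindent\underline{Counting.} Fix $\kappa>3d/\theta$, and then $\eta>0$ with $4(\kappa+3)^2\eta<1$. Since the Chebyshev constant of $K$ equals its capacity, some nonconstant monic $p\in\CC[z]$ satisfies $|p|<e^{\eta\deg p}$ on $K$. Let $U$ be the open set defined by this inequality. The products $z^ap^b$, with $a<\deg p$, provide a monic polynomial $p_k$ of each degree $k$, with $\sup_U|p_k|=O(e^{\eta k})$.

Let $n$ be large, and choose $\lambda_{n-1},\dots,\lambda_0$ successively so that $P=\sum_{k<n}\lambda_kp_k$ lies in $\ZZ[\omega][z]$. At each step, $\lambda_k$ ranges over a translate of the lattice $\ZZ[\omega]$, which has at least $e^{\eta n}$ points of modulus at most $e^{\eta n}$. We obtain at least $e^{\eta n^2}$ polynomials with $\sup_U|P|=O(ne^{2\eta n})$. For these polynomials and their differences, the right side of \eqref{eq:upper} is at most $e^{3\eta n}$.

Expand $\varphi_P(z)=\Phi_P(z,y(z))$ in an affine coordinate for which $B$ is the unit disc. Its Taylor coefficients have modulus at most $e^{3\eta n}$. Put $r=\lceil2(\kappa+3)\eta n\rceil$, and cover the range of each of the first $r$ coefficients by $O(e^{2(\kappa+3)\eta n})$ squares of diameter $e^{-\kappa\eta n}$. The number of resulting boxes is at most
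$$
\exp\big(4(\kappa+3)^2\eta^2n^2+O(n)\big)<e^{\eta n^2}.
$$
So two of our polynomials fall in the same box. As $\varphi_P$ is additive in $P$, their difference $P\neq0$ satisfies
$$
|\varphi_P|\le2e^{-\kappa\eta n}+2^{1-r}e^{3\eta n}\le4e^{-\kappa\eta n}\qquad\text{on }B'.
$$
Bounding the other factors of $\rho_P$ by \eqref{eq:upper}, we get
$$
\int\log|\rho_P|\,d\mu\le(3d-\theta\kappa)\eta n+\log4.
$$
This is negative for large $n$, contrary to \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
After translation by an integer, assume $x>0$. Suppose that $[x]_q$ continues meromorphically along all paths avoiding a finite set. The same is then true of $F$, since $q$ is an algebraic function of $z$ and $F$ is a rational expression in $z$, $q$ and $[x]_q$. By Lemmas~\ref{lem:cap} and~\ref{lem:alg} and Proposition~\ref{prop:two}, $zF$ satisfies a nonzero equation of degree at most $2$ over $\CC[z]$.

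The series $zF$ is even in $z$. Taking the even or the odd part of the equation, we see that $zF$ has degree at most $2$ over $\CC(z^2)\subset\CC(q)$. Hence $\Psi([x]_q)$ and $[x]_q$ have degree at most $2$ over $\CC(q)$. By Corollary~\ref{cor:spec}, $x$ has degree at most $2$, a contradiction.

Algebraic series and convergent $D$-finite series continue along all paths avoiding a finite set. This gives the last two assertions.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:alg}}\label{app}

The argument is the standard one behind Andr\'e's algebraicity criterion \cite[Chapter VIII]{A}, written with Green functions.

Choose a small open disc $B$ disjoint from $E$, centred on an arc of $K$ and cut by $K$ into two components. Let $B_1$ be one of them. By hypothesis, $F|_{B_1}$ extends meromorphically to $B$. Gluing a copy of $B$ to $D$ along $B_1$ gives a Riemann surface $D'\supset D$ on which $z$ and $F$ are meromorphic.

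Exhaust $D'$ by smoothly bounded, relatively compact domains $\Omega\ni\infty$ whose boundaries avoid the poles of $z^{-1}$ and $F$. Write their Green functions near $\infty$ as
$$
G_\Omega(\cdot,\infty)=\log|z|+\gamma_\Omega+o(1).
$$
They increase either to $+\infty$ or to the Green function $G'$ of $D'$. In the second case, $G'-G$ is harmonic and nonnegative on $D$. It is not zero, because as one approaches the arc from $B_1$, the function $G$ tends to $0$ and $G'$ does not. So it is positive at $\infty$. Since $\capa K=1$, in both cases we can fix $\Omega$ with $\gamma_\Omega>0$.

For large $N$, we look for a nonzero $P\in\ZZ[X,Y]$, of degree less than $N$ in each variable, such that $f=P(z^{-1},F)$ vanishes at $\infty$ to order at least $u_0=\lfloor N^{3/2}\rfloor$. This amounts to $2u_0$ linear equations over $\ZZ$ in $N^2$ unknowns. Their coefficients are $O(3^{u_0})$, because $|F|\le1$ on $|z|=3$. Siegel's lemma gives a solution with coefficients of size $e^{O(u_0^2/N^2)}=e^{O(N)}$.

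Suppose that $f\ne0$. Then $f=cz^{-u}+\cdots$ with $u\geq u_0$ and $c\in\ZZ[\omega]\setminus\{0\}$. Let $p$ run over the poles of $z^{-1}$ and of $F$ in $\Omega$, with multiplicity. The function
$$
\log|f|+uG_\Omega(\cdot,\infty)-N\sum_pG_\Omega(\cdot,p)
$$
is subharmonic on $\Omega$ and at most $O(N)$ on the boundary. Evaluating at $\infty$ gives
$$
u_0\gamma_\Omega\le\log|c|+u\gamma_\Omega\le O(N),
$$
which fails for large $N$. So $f=0$, and $F$ is algebraic. \qed

\begin{thebibliography}{99}

\bibitem{A} Y. Andr\'e, \emph{$G$-functions and geometry}, Aspects of Mathematics E13, Vieweg, 1989.

\bibitem{AY} A. I. Aptekarev and M. L. Yattselev, \emph{Pad\'e approximants for functions with branch points: strong asymptotics of Nuttall--Stahl polynomials}, Acta Math. 215 (2015).

\bibitem{BBL} A. Bapat, L. Becker and A. M. Licata, \emph{$q$-deformed rational numbers and the 2-Calabi--Yau category of type $A_2$}, Forum Math. Sigma 11 (2023).

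\bibitem{Be} A. F. Beardon, \emph{Inequalities for certain Fuchsian groups}, Acta Math. 127 (1971).

\bibitem{BC} J.-B. Bost and F. Charles, \emph{Quasi-projective and formal-analytic arithmetic surfaces}, arXiv:2206.14242.

\bibitem{CDT} F. Calegari, V. Dimitrov and Y. Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. 38 (2025).

\bibitem{E} P. Etingof, \emph{On $q$-real and $q$-complex numbers}, arXiv:2508.08440.

\bibitem{J} P. Jouteur, \emph{Symmetries of the $q$-deformed real projective line}, arXiv:2503.02122.

\bibitem{JPT} P. Jouteur, O. Paris-Romaskevich and A. Thomas, \emph{Plane geometry of $q$-rationals and Springborn operations}, arXiv:2603.04295.

\bibitem{K} A. Komlov, \emph{Existence of a ``maximal'' domain of meromorphy for an analytic function outside a polar compact set}, arXiv:2608.26497.

\bibitem{LMG} L. Leclere and S. Morier-Genoud, \emph{$q$-deformations in the modular group and of the real quadratic irrational numbers}, Adv. in Appl. Math. 130 (2021).

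\bibitem{MGO} S. Morier-Genoud and V. Ovsienko, \emph{$q$-deformed rationals and $q$-continued fractions}, Forum Math. Sigma 8 (2020).

\bibitem{MGOr} S. Morier-Genoud and V. Ovsienko, \emph{On $q$-deformed real numbers}, Exp. Math. 31 (2022).

\bibitem{OU} V. Ovsienko and A. Ustinov, \emph{On $q$-deformed cubic equations: the quantum heptagon and nonagon}, arXiv:2408.13670.

\bibitem{Po} Ch. Pommerenke, \emph{Pad\'e approximants and convergence in capacity}, J. Math. Anal. Appl. 41 (1973).

\bibitem{Rak} E. A. Rakhmanov, \emph{Orthogonal polynomials and $S$-curves}, Contemp. Math. 578 (2012).

\bibitem{Ra} G. N. Raney, \emph{On continued fractions and finite automata}, Math. Ann. 206 (1973).

\bibitem{Sq} C. C. Squier, \emph{The Burau representation is unitary}, Proc. Amer. Math. Soc. 90 (1984).

\bibitem{St} H. Stahl, \emph{The convergence of Pad\'e approximants to functions with branch points}, J. Approx. Theory 91 (1997), 139--204.

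\bibitem{Su} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. 153 (1984).

\bibitem{Y} M. L. Yattselev, \emph{Nuttall's theorem with analytic weights on algebraic S-contours}, J. Approx. Theory 190 (2015); arXiv:1406.0832.

\end{thebibliography}

\end{document}
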